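# The best constant in the Fazly–Wei–Xu inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fazly, Wei and Xu proved a lower bound for $-\Delta u$ in terms of $|\nabla u|^2/u$ and $|x|^{a/2}u^{(p+1)/2}$ for positive solutions of $\Delta^2u=|x|^au^p$, and asked for the best constants. We show that their coefficient of the power term is not optimal for any $p>\frac{n+4}{n-4}$. The best coefficient depending only on $n$ and $p$ is $-\Delta U(0)$, where $U$ is the positive entire radial solution of $\Delta^2U=U^p$ with $U(0)=1$. We give explicit two-sided bounds for it and prove rigidity in the equality case. The sharp inequality holds for supersolutions with finitely many singularities, without symmetry or growth assumptions, and extends to a class of convex nonlinearities.

## 1. Introduction

Throughout, $n\ge5$ and
$$P=\frac{n+4}{n-4},\qquad c_n=\frac{8}{n(n-4)},\qquad a_*=(n-4)(p-P).$$
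We consider positive solutions of
$$\Delta^2u=|x|^au^p,\qquad a\ge0,\quad p>1, \tag{1}$$
and inequalities of the form
$$-\Delta u\ \ge\ \alpha\,\frac{|\nabla u|^2}{u}+\beta\,|x|^{a/2}u^{\frac{p+1}2}. \tag{2}$$
Positive entire solutions of (1) exist exactly when $p\ge\frac{n+4+2a}{n-4}$, that is, when $a\le a_*/2$; see [8, 10].

### Known results

Souplet [12] and Phan [11] proved (2) with $\alpha=0$ and $\beta=\sqrt{2/(p+1)}$. Fazly, Wei and Xu [3] proved it with
$$\alpha_0=\frac2{n-4},\qquad \beta_0=\sqrt{\frac{2}{p+1-c_n}}$$
for bounded entire solutions, assuming $a<a_*/2$ and a further implicit bound on $a$. They asked for the best constants, and for a counterpart for $\Delta^2u=f(u)$ with convex $f$.

The strongest results we know are those of Ngô and Nguyen.

* In [8] they prove (2), with the same constants $\alpha_0,\beta_0$, for all positive entire solutions. They show that $\alpha_0$ is sharp, and that $\beta_0$ is sharp when $a=0$ and $p=P$. Otherwise they leave the best $\beta$ open, giving an upper bound in the supercritical case.
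* In [9], extending Guo–Huang–Wang–Wei [5], they obtain the same constants for *radial* solutions on $\mathbb R^n\setminus\{0\}$ when $0\le a\le a_*$, and show that the threshold $a_*$ is optimal. They leave the nonradial case open.

### New results

For $p\ge P$, let $U$ be the unique bounded positive radial solution of $\Delta^2U=U^p$ on $\mathbb R^n$ with $U(0)=1$ (see [4] or Lemma 6). Put
$$\beta_*=\beta_*(n,p):=-\Delta U(0).$$

**Theorem 1.** *Let $p\ge P$ and $0\le a\le a_*$. Let $Z\subset\mathbb R^n$ be finite, possibly empty. If $u\in C^4(\mathbb R^n\setminus Z)$ is positive and $\Delta^2u\ge|x|^au^p$, then*
$$-\Delta u\ \ge\ \frac2{n-4}\frac{|\nabla u|^2}{u}+\beta_*\,|x|^{a/2}u^{\frac{p+1}2}\qquad\text{in }\mathbb R^n\setminus Z. \tag{3}$$
*Suppose moreover that $a<a_*$ and that equality holds at a point $x_0$, with $x_0\neq0$ if $a>0$. Then $a=0$ and $u(x)=\lambda^{4/(p-1)}U(\lambda(x-x_0))$ for some $\lambda>0$.*

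**Theorem 2.** *Define $c_*$ by $\beta_*=\sqrt{2/(p+1-c_*)}$. For all $p\ge P$,*
$$c_n+\frac{2(p-P)}{3n}\min\Big\{1,\frac{p-P}{8}\Big\}\ \le\ c_*\ \le\ c_n+\frac{2(p-P)}{n+4}.$$
*In particular, $\beta_*>\beta_0$ for every $p>P$.*

So (3) is strictly stronger than the inequality of [3, 8, 9] in every case except $a=0$, $p=P$, where that inequality was already sharp. The constant $c_n$ is replaced by a quantity growing linearly in $p$. Theorem 1 also removes the symmetry assumption of [9].

**Theorem 3.** *Let $p\ge P$.*

(a) *Let $\alpha,\beta\ge0$. Inequality (2) holds for all $a\in[0,a_*/2]$ and all positive entire solutions of (1) if and only if $\alpha\le\frac2{n-4}$ and $\beta\le\beta_*$. The condition $\beta\le\beta_*$ is already necessary for $a=0$.*

(b) *For each fixed $a\in[0,a_*]$, neither constant in (3) can be increased in the class of functions of Theorem 1.*

Part (a) answers the question of [3] for constants depending, as theirs do, only on $n$ and $p$. The necessity of $\alpha\le\alpha_0$ is due to [8]. We do not decide whether, for one fixed $a>0$, exact entire solutions admit a larger, $a$-dependent $\beta$.

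Theorem 1 follows from a more general statement. Let $\mathcal F$ be the class of functions $f=g^P$, where $g:[0,\infty)\to[0,\infty)$ is convex, $g(0)=0$, and $g>0$ on $(0,\infty)$. For such $g$, the quotient $g(t)/t$ is nondecreasing, and $f$ is increasing and locally Lipschitz. By Minkowski's inequality, $\mathcal F$ contains all finite sums $\sum k_it^{p_i}$ with $k_i>0$ and $p_i\ge P$.

For $f\in\mathcal F$ and $s>0$, Lemma 6 gives a unique bounded positive entire radial solution $U_{f,s}$ of $\Delta^2u=f(u)$ with value $s$ at the origin. Put
$$B_f(s)=-\Delta U_{f,s}(0),\qquad \mathcal R[u]=-\Delta u-\frac2{n-4}\frac{|\nabla u|^2}u .$$
Call a pair $(u,\omega)$ of positive functions *admissible* if, outside a finite set $Z$, we have $u\in C^4$, $\omega\in C^2$ and
$$\Delta\big(\omega^{\frac{n-2}{n-4}}\big)\le0,\qquad \Delta^2u\ge\omega^Pf(u/\omega). \tag{4}$$

**Theorem 4.** *If $f\in\mathcal F$ and $(u,\omega)$ is admissible, then*
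$$\mathcal R[u]\ge\omega^{\frac n{n-4}}B_f(u/\omega)\qquad\text{in }\mathbb R^n\setminus Z.$$

Taking $\omega\equiv1$, every positive entire solution of $\Delta^2u=f(u)$ satisfies $\mathcal R[u]\ge B_f(u)$. The solutions $U_{f,s}$ show that $B_f$ is the largest function with this property. This answers the second question of [3] for $f\in\mathcal F$.

**Method.** The proofs in [3, 8, 9] apply a maximum principle to an auxiliary function. We instead use a Möbius transformation that makes $\nabla u$ vanish at a given point. A supercritical equation is not invariant under this transformation, but the weight it acquires has a favourable effect on spherical means. We can therefore compare the spherical mean with the radial solution.

Spherical means were used in [13, 3] to prove $-\Delta u\ge0$. The Kelvin invariance of (2) for $\alpha=\alpha_0$ was observed in [8].

## 2. Radial tools

Fix $f\in\mathcal F$ and set $f=0$ on $(-\infty,0)$. Write $\bar\psi(r)$ for the mean of $\psi$ over $\{|x|=r\}$, and let
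$$T\varphi(r)=\int_0^rt^{1-n}\int_0^t\tau^{n-1}\varphi(\tau)\,d\tau\,dt .$$
For $\psi\in C^4(\mathbb R^n)$, applying $\bar\psi=\psi(0)+T\overline{\Delta\psi}$ twice gives
$$\bar\psi(r)=\psi(0)+\frac{r^2}{2n}\Delta\psi(0)+T^2\overline{\Delta^2\psi}(r). \tag{5}$$

The operator $T$ preserves order, and $T^j1\le r^{2j}/(2j)!$. If $\varphi\ge0$ is not zero almost everywhere, then $T\varphi$ is nondecreasing and eventually positive. Hence, for some $c>0$,
$$T^2\varphi(r)\ge cr^2\quad\text{for large }r. \tag{6}$$

The following is an integral form of the comparison principle of McKenna and Reichel [6].

**Lemma 5.** *Let $X,Y,E$ be nonnegative measurable real-valued functions on $(0,\infty)$, with $Y$ bounded. If*
$$X-T^2f(X)\ge Y-T^2f(Y)+E\quad\text{a.e.},$$
*then $X\ge Y+E$ a.e.*

*Proof.* Let $\zeta=(Y-X)_+$, which is bounded. Let $L$ be a Lipschitz constant of $f$ on $[0,\sup Y]$. Then $f(Y)-f(X)\le L\zeta$, so $\zeta\le LT^2\zeta$. Iteration gives $\zeta\le\|\zeta\|_\infty L^jT^{2j}1\to0$. Thus $X\ge Y$, so $f(X)\ge f(Y)$, and the hypothesis yields $X-Y\ge E$. ∎

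For $s>0$ and $b\in\mathbb R$, let $u_b$ be the maximal solution of the Volterra equation
$$u=s-\frac{b}{2n}r^2+T^2f(u).$$
It is the radial $C^4$ solution of $\Delta^2u=f(u)$ with $u(0)=s$ and $-\Delta u(0)=b$. The next lemma uses a standard shooting argument; compare [4].

**Lemma 6.** *There is exactly one $b=B_f(s)$ for which $u_b$ is global, positive and bounded. For this $b$, both $u_b$ and $-\Delta u_b$ are positive and nonincreasing. Moreover, $u_b$ takes a negative value if and only if $b>B_f(s)$.*

*Proof.* Write $u=u_b$. The function $v=-\Delta u=b-Tf(u)$ is nonincreasing, and $r^{n-1}u'=-\int_0^rt^{n-1}v\,dt$.

Let $\mathcal N$ be the set of $b$ for which $u$ takes a negative value. Let $\mathcal P$ be the set of $b$ for which, for some $r$, we have $u>0$ on $[0,r]$ and $u'(r)>0$. Both sets are open by continuous dependence. They are disjoint: $u'(r)>0$ forces $v(r)<0$, and then $u'>0$ from $r$ on.

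Clearly $(-\infty,0)\subset\mathcal P$. For large $b$, the function $u$ decreases on $[0,1]$ and $v\ge b-f(s)/(2n)$ there, so $u(1)<0$ and $b\in\mathcal N$. Hence some $b$ lies in neither set.

Take such a $b$, and suppose that $u$ has a first zero $R$. Since $u\ge0$, we have $u'(R)=0$. Let $G(t)=\int_0^tf$. As $f(t)/t^P$ is nondecreasing, $G(t)\le\frac{n-4}{2n}tf(t)$. The Pohozaev function
$$Q=r^n\Big(u'v'+\frac{v^2}2+G(u)\Big)+r^{n-1}\Big(\frac n2vu'+\frac{n-4}2uv'\Big)$$
satisfies $Q(0)=0$ and
$$Q'=r^{n-1}\Big(nG(u)-\frac{n-4}2uf(u)\Big)\le0.$$
Thus $R^nv(R)^2/2=Q(R)\le0$, so $v(R)=0$. Since $v$ is strictly decreasing on $[0,R]$, it is positive on $[0,R)$. This gives $u'(R)<0$, a contradiction.

So $u>0$, and $u'\le0$ because $b\notin\mathcal P$. Hence $u$ is bounded and global. Also $v>0$, since otherwise $v$ would eventually stay below a negative constant and $u$ would be unbounded.

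If $b_1<b_2$ both gave bounded positive global solutions, Lemma 5 would give $u_{b_1}\ge u_{b_2}+(b_2-b_1)r^2/(2n)$, which is impossible. So the complement of $\mathcal N\cup\mathcal P$ is a single point $B_f(s)$. By connectedness, $\mathcal N=(B_f(s),\infty)$. ∎

By (5) and Lemma 5, every bounded positive radial $\psi\in C^4(\mathbb R^n)$ with $\psi(0)=1$ satisfies
$$\Delta^2\psi\le\psi^p\ \Longrightarrow\ -\Delta\psi(0)\le\beta_*,\qquad\quad \Delta^2\psi\ge\psi^p\ \Longrightarrow\ -\Delta\psi(0)\ge\beta_*. \tag{7}$$
Indeed, otherwise $U-\psi$, respectively $\psi-U$, would grow at least quadratically.

## 3. Growth and isolated singularities

A Möbius transformation can move infinity to a finite point, so we must handle singularities even when $u$ is entire. We use the test function method [7] and an argument in the spirit of Brezis–Lions [2].

**Lemma 7.** *Let $(u,\omega)$ be admissible. Then:*

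(i) *$\int_{r<|x|<2r}u\le Cr^n$ for large $r$;*

(ii) *$u\in L^1_{\rm loc}(\mathbb R^n)$, and $\Delta^2u\ge0$ in the sense of distributions on all of $\mathbb R^n$.*

*Proof.* Let $F\ge0$ denote the pointwise value of $\Delta^2u$ outside $Z$, and fix $z\in\mathbb R^n$. Constants below do not depend on $r$.

Points are removable for nonnegative superharmonic functions, so $\omega^{(n-2)/(n-4)}$ extends superharmonically to $\mathbb R^n$. Its mean over $\partial B_r(z)$ is a positive concave function of $r^{2-n}$, and so is at most $C(1+r^{2-n})$. By Jensen's inequality, the mean of $\omega$ is at most $C(1+r^{4-n})$. Therefore
$$\int_{B_{4r}(z)}\omega\le C(r^4+r^n).$$

Let $A_r=\{r<|x-z|<2r\}$. Take $r$ so small or so large that $A_r'=\{r/2<|x-z|<4r\}$ misses $Z$. Put $v=u\mathbf 1_{\{u\ge\omega\}}$. Then $u\le v+\omega$, and $F\ge f(1)v^P$ by (4).

Let $\eta\in C_c^\infty(A'_r)$ be a standard cutoff equal to $1$ on $A_r$. Let $k=(n+4)/2$, so that $k>4$ and $(k-4)P=k$. Then
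$$f(1)\int v^P\eta^k\le\int u\,\Delta^2(\eta^k)\le Cr^{-4}\int(v+\omega)\eta^{k-4}.$$
Young's inequality gives
$$\int_{A_r}v^P\le C(r^{n-k}+1+r^{n-4})\le C(1+r^{n-4}).$$
Since $n(1-1/P)=8n/(n+4)\ge4$, Hölder's inequality now yields
$$\int_{A_r}u\le Cr^{n(1-1/P)}(1+r^{n-4})^{1/P}+\int_{A_r}\omega\le C(r^4+r^n).$$
This proves (i). Summing over dyadic annuli gives $\int_{B_r(z)}u\le Cr^4$ for small $r$, so $u\in L^1_{\rm loc}$.

Now let $z\in Z$, and let $B$ be a ball centred at $z$ with $\overline B\cap Z=\{z\}$. Let $\chi_r$ be a standard cutoff supported in $B_r(z)$ and equal to $1$ near $z$. For $\varphi\in C_c^\infty(B)$,
$$\int u\,\Delta^2\varphi=\int(1-\chi_r)\varphi F+\int u\,\Delta^2(\chi_r\varphi),$$
and the last term is $O(|\varphi(z)|+r)$. Taking $\varphi\ge0$ and using Fatou's lemma shows that $F\in L^1(B)$.

Letting $r\to0$ then shows that the distribution $\Delta^2u-F$ annihilates every $\varphi$ with $\varphi(z)=0$. So it equals $c\,\delta_z$ in $B$, for some $c\in\mathbb R$.

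Let $\Gamma=\gamma_n|x|^{4-n}$, with $\gamma_n>0$, be the fundamental solution of $\Delta^2$. In $B$ we have
$$u=c\,\Gamma(\cdot-z)+\Gamma*(F\mathbf 1_B)+H$$
with $H$ smooth. The quantity $r^{-4}\int_{B_r(z)}\Gamma(x-y)\,dx$ is bounded uniformly in $r$ and $y$. It is a positive constant for $y=z$, and it tends to $0$ as $r\to0$ for $y\ne z$. By dominated convergence, $r^{-4}\int_{B_r(z)}u$ tends to a positive multiple of $c$. Hence $c\ge0$, which proves (ii). ∎

## 4. Proofs of Theorems 4 and 1

### Proof of Theorem 4

**Step 1: normalization.** Admissibility is preserved when $u$ and $\omega$ are both subjected to a translation, a dilation $\psi\mapsto\lambda^{(n-4)/2}\psi(\lambda\,\cdot)$, or the Kelvin transform $\hat\psi(x)=|x|^{4-n}\psi(x^*)$, where $x^*=x/|x|^2$. For the Kelvin transform this follows from the classical identities
$$\Delta^2\hat\psi(x)=|x|^{-n-4}(\Delta^2\psi)(x^*),\qquad \Delta\big(|x|^{2-n}\psi(x^*)\big)=|x|^{-n-2}(\Delta\psi)(x^*). \tag{8}$$

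Fix $x_0\notin Z$. Under a dilation, both sides of the desired inequality are multiplied by $\lambda^{n/2}$. We may therefore assume that $x_0=0$ and $\omega(0)=1$. Put $s=u(0)$ and $b=\mathcal R[u](0)$. We must show that $b\ge B_f(s)$.

**Step 2: removing the gradient.** For $\xi\in\mathbb R^n$, set
$$D(y)=1+2\xi\cdot y+|\xi|^2|y|^2,\qquad \Phi(y)=\frac{y+|y|^2\xi}{D(y)},\qquad J=D^{-\frac{n-4}2},$$
and
$$w=J\,(u\circ\Phi),\qquad \Omega=J\,(\omega\circ\Phi).$$
Since $\Phi(y)=(y^*+\xi)^*$, this transformation is the composition of a Kelvin transform, a translation and another Kelvin transform. Thus $(w,\Omega)$ is admissible, with a finite exceptional set $Z'$. As $J$ and $\Phi$ are smooth near $0$ and $\Phi(0)=0$, we may take $0\notin Z'$. Also $w(0)=s$ and $\Omega(0)=1$.

We have $\Phi(y)=y+|y|^2\xi-2(\xi\cdot y)y+O(|y|^3)$, and
$$\Delta\Phi(0)=2(n-2)\xi,\qquad\nabla J(0)=-(n-4)\xi,\qquad\Delta J(0)=-2(n-4)|\xi|^2 .$$
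Consequently
$$\Delta w(0)=\Delta u(0)+4\,\xi\cdot\nabla u(0)-2(n-4)|\xi|^2u(0).$$
Choose $\xi=\nabla u(0)/((n-4)u(0))$. Then $-\Delta w(0)=b$.

**Step 3: averaging.** Let $F=\Delta^2w$ outside $Z'$. We consider only radii $r$ whose spheres miss $Z'$, which excludes finitely many values.

By Lemma 7(ii), the mollifications $w_\varepsilon$ satisfy $\Delta^2w_\varepsilon\ge0$. They converge to $w$ in $C^4_{\rm loc}(\mathbb R^n\setminus Z')$. Applying (5) to $w_\varepsilon$ and using Fatou's lemma gives
$$\bar w(r)\ge s-\frac b{2n}r^2+T^2\bar F(r). \tag{9}$$

By Jensen's inequality and superharmonicity,
$$\bar\Omega^{\frac{n-2}{n-4}}\le\overline{\Omega^{\frac{n-2}{n-4}}}\le\Omega(0)^{\frac{n-2}{n-4}}=1. \tag{10}$$
The key estimate is
$$\bar F\ \ge\ \overline{\big(\Omega\,g(w/\Omega)\big)^P}\ \ge\ \Big(\overline{\Omega\,g(w/\Omega)}\Big)^P\ \ge\ \big(\bar\Omega\,g(\bar w/\bar\Omega)\big)^P\ \ge\ g(\bar w)^P=f(\bar w). \tag{11}$$
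The first inequality is (4), and the second is Jensen's inequality. The third is Jensen's inequality for $g$, with respect to the probability measure of density $\Omega/\bar\Omega$ on the sphere. The fourth holds because $\bar\Omega\le1$ and $g(t)/t$ is nondecreasing.

**Step 4: comparison.** Suppose that $b\le B_f(s)$. By (11),
$$E:=\frac{B_f(s)-b}{2n}\,r^2+T^2\big(\bar F-f(\bar w)\big)\ge0,$$
and $E$ is finite by (9). Inequality (9) can be written as
$$\bar w-T^2f(\bar w)\ge U_{f,s}-T^2f(U_{f,s})+E .$$
Lemma 5 gives $\bar w\ge E$ almost everywhere. By Lemma 7(i), $E$ cannot be bounded below by $cr^2$, with $c>0$, for all large $r$. In view of (6), this forces
$$b=B_f(s)\qquad\text{and}\qquad \bar F=f(\bar w)\ \text{ a.e.} \tag{12}$$
In particular, $b<B_f(s)$ is impossible. ∎

### Proof of Theorem 1

Take $f(t)=t^p$. By scaling, $U_{f,s}(x)=sU(s^{(p-1)/4}x)$, so $B_f(s)=\beta_*s^{(p+1)/2}$.

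If $a=0$, put $\tau=0$. If $a>0$, put $\tau=a/(p-P)$ and add the origin to $Z$. Let $\omega=|x|^{-\tau}$. The condition $a\le a_*$ gives $\tau\le n-4$, so $\omega^{(n-2)/(n-4)}$ is superharmonic. Moreover,
$$\omega^Pf(u/\omega)=|x|^au^p,\qquad \omega^{\frac n{n-4}}B_f(u/\omega)=\beta_*|x|^{a/2}u^{\frac{p+1}2}.$$
Theorem 4 gives (3). If the origin was added to $Z$, then (3) holds there by continuity.

Now assume that $a<a_*$, so that $p>P$ and $\tau<n-4$, and that equality holds at $x_0$. Run the preceding proof at $x_0$. By (12), all inequalities in (11) are equalities for almost every $r$.

Since $g(t)/t=t^{p/P-1}$ is strictly increasing, $\bar\Omega=1$. Equality in Jensen's inequality in (10), together with continuity, then gives $\Omega\equiv1$.

If $\xi\ne0$, let $y\to-\xi/|\xi|^2$. Then $D\to0$ and $|\Phi|=|y|D^{-1/2}\to\infty$. So $\Omega$ is comparable to $D^{(\tau-n+4)/2}$, which is unbounded. Hence $\xi=0$. It follows that $\omega$ is constant, so $a=0$ and $w=u(x_0+\cdot)$.

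The equalities in (11) now read $\bar F=\overline{w^p}=\bar w^p$. Thus $w$ is radial and $\Delta^2w=w^p$ outside $Z'$. Restricting $w$ to a ray that misses $Z'$ shows that its profile solves the radial initial value problem with data $s$ and $B_f(s)$. Therefore $w=U_{f,s}$. ∎

## 5. Proof of Theorem 2

### The lower bound

We construct a radial subsolution and apply (7). Put
$$q=\frac{p+1}2,\qquad h=\frac{p-P}2,\qquad\theta=\min\Big\{\frac h3,\frac{h^2}{12}\Big\},\qquad\alpha=\alpha_0+\theta,\qquad\beta=\Big(q-\frac{2\alpha}n\Big)^{-1/2}.$$
Note that $q=1+2\alpha_0+h$ and $2/\beta^2=p+1-c_n-4\theta/n$. The claimed lower bound is therefore equivalent to $\beta\le\beta_*$.

**Step 1: a second-order equation.** Let
$$\sigma=\frac{q+\alpha}{1+\alpha},\qquad \ell=(1+\alpha)\beta,$$
and let $y$ be the radial solution of $-\Delta y=\ell y^\sigma$ with $y(0)=1$. We have
$$\delta:=\frac{(n-2)\sigma-(n+2)}{n+2}=\frac{(n-2)h-4\theta}{(n+2)(1+\alpha)}\ge0 .$$

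As long as $y>0$, it is decreasing, and
$$r^{n-1}|y'|=\ell\int_0^rt^{n-1}y^\sigma\,dt\ge\frac{\ell r^ny^\sigma}n.$$
Consider
$$H=-nr^{n-1}yy'-\ell r^ny^{\sigma+1}-\frac{n\sigma}{n+2}\,r^ny'^2.$$
Differentiating and using the equation gives
$$H'=\delta\,r^{n-1}|y'|\,\big(n|y'|-\ell ry^\sigma\big)\ge0.$$
Since $H(0)=0$, we get $H\ge0$. At a first zero of $y$ we would have $H<0$. Hence $y$ is positive and bounded on $[0,\infty)$.

The function $\psi=y^{1/(1+\alpha)}$ is smooth, positive and bounded, and it satisfies
$$-\Delta\psi=\beta\psi^q+\alpha\frac{|\nabla\psi|^2}\psi,\qquad\psi(0)=1,\qquad-\Delta\psi(0)=\beta .$$
By (7), it remains to show that $\Delta^2\psi\le\psi^p$.

Put $\phi=\log\psi$, $A=\beta\psi^{q-1}$ and $Y=|\nabla\phi|^2$. Dividing $H\ge0$ by $(1+\alpha)r^ny^2$ gives
$$-\frac{n\phi'}r\ge A+\frac{n(q+\alpha)}{n+2}\,Y.$$
Since $\theta\le h/3$, it follows that
$$S:=-\frac{n\phi'}r-A-(1+2\alpha)Y\ \ge\ \frac{nh-(n+4)\theta}{n+2}\,Y\ \ge\ \frac{2(n-2)h}{3(n+2)}\,Y. \tag{13}$$

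**Step 2: computing $\Delta^2\psi$.** This is the Bochner computation of [3], except that we keep the trace-free term. We have
$$\Delta\phi=-A-(1+\alpha)Y,\qquad -\Delta^2\psi=\Delta(\psi A)+\alpha\,\Delta(\psi Y).$$
Let $M=\nabla^2\phi-\alpha\nabla\phi\otimes\nabla\phi$. The chain rule and Bochner's formula give
$$\psi^{-1}\Delta(\psi A)=-qA^2+q(q-1-\alpha)AY,$$
$$\psi^{-1}\Delta(\psi Y)=2|M|^2-(2q-1)AY-\alpha(1+2\alpha)Y^2 .$$

The matrix $M$ has trace $-A-(1+2\alpha)Y$, and its $n-1$ tangential eigenvalues equal $\phi'/r$. Hence
$$|M|^2=\frac1n\big(A+(1+2\alpha)Y\big)^2+\frac{n-1}nS^2 .$$
Using $(q-2\alpha/n)A^2=\psi^{p-1}$, we obtain
$$\frac{\psi^p-\Delta^2\psi}{\psi}=I\,AY+\alpha\Big[\frac{2(n-1)}nS^2-\Big(\theta+\frac{2(n-4)}n\theta^2\Big)Y^2\Big], \tag{14}$$
where $I=q(q-1)-\alpha(3q-1)+\frac4n\alpha(1+2\alpha)$.

**Step 3: signs.** Substituting $\alpha=\alpha_0+\theta$ gives
$$I=h(q-\alpha_0)-\theta\Big(3q-\frac{n^2+16}{n(n-4)}\Big)+\frac8n\theta^2\ \ge\ (h-3\theta)(q-\alpha_0)\ \ge\ 0,$$
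where we used $n^2+16\ge6n$.

By (13), together with $\theta\le h^2/12$ and $\theta^2\le h^2/9$, the bracket in (14) is at least
$$\Big(\frac{8(n-1)(n-2)^2}{9n(n+2)^2}-\frac{2(n-4)}{9n}-\frac1{12}\Big)h^2Y^2=\frac{21n^2-172n+340}{36(n+2)^2}\,h^2Y^2 .$$
The numerator equals $5$ at $n=5$ and increases for $n\ge5$. Thus $\Delta^2\psi\le\psi^p$, and $\beta\le\beta_*$.

### The upper bound

Put
$$m=\frac{2(n+4)}{np-n-4},\qquad t=m+2,\qquad j=n-2t,\qquad\rho=1+|x|^2 .$$
Since $p\ge P$, we have $0<m\le(n-4)/2$, so $j\ge0$. Applying the identity
$$-\Delta\rho^{-k}=2k(n-2-2k)\rho^{-k-1}+4k(k+1)\rho^{-k-2}$$
twice gives
$$\Delta^2\rho^{-m}=\Lambda\big(\mu_0\rho^{-t}+\mu_1\rho^{-t-1}+\mu_2\rho^{-t-2}\big),$$
where
$$\Lambda=4m(m+1)n(n+2),\qquad(\mu_0,\mu_1,\mu_2)=\frac{\big(j(j+2),\,4tj,\,4t(t+1)\big)}{n(n+2)} .$$

The $\mu_i$ are nonnegative with sum $1$, and $t+\mu_1+2\mu_2=t(n+4)/n=mp$. The weighted arithmetic–geometric mean inequality therefore gives $\Delta^2\rho^{-m}\ge\Lambda\rho^{-mp}$.

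Applying (7) to $\rho(\Lambda^{-1/4}x)^{-m}$, we get
$$\beta_*^2\le\frac{(2nm)^2}\Lambda=\frac{nm}{(n+2)(m+1)} .$$
This is equivalent to
$$c_*\le\frac{2p}{n+4}-\frac2n=c_n+\frac{2(p-P)}{n+4}.\qquad∎$$

## 6. Proof of Theorem 3

**(a)** Sufficiency follows from Theorem 1. Evaluating (2) at the origin, with $a=0$ and $u=U$, gives $\beta\le\beta_*$.

For $\alpha$ we test with a fast-decaying solution, as in [8]. Take $a=a_*/2$, so that $\frac{n+a}{p+1}+\frac n2=n-2$. By [1, Theorem 1.4], the system
$$-\Delta v=|x|^au^p,\qquad-\Delta u=v$$
then has a positive entire radial solution for which $r^{n-2}v$ and $r^{n-4}u$ have finite positive limits at infinity.

If $r^{n-2}v\to L$, integration gives $u'\sim-\frac L2r^{3-n}$ and $u\sim\frac L{2(n-4)}r^{4-n}$. Hence $-u\Delta u/|\nabla u|^2\to\frac2{n-4}$, and (2) forces $\alpha\le\frac2{n-4}$.

**(b)** *The gradient coefficient.* The function $\psi=(1+|x|^2)^{-(n-4)/2}$ satisfies $\Delta^2\psi=n(n-4)(n^2-4)\psi^P$. Also $|x|^a\psi^{p-P}\le1$, because $a\le a_*$. Thus $\Delta^2\psi\ge|x|^a\psi^p$. Since $-\psi\Delta\psi/|\nabla\psi|^2\to\frac2{n-4}$ at infinity, this coefficient cannot be increased.

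*The coefficient $\beta_*$.* Fix a unit vector $e$ and a number $b>\beta_*$. We find a positive supersolution $u$ with
$$\mathcal R[u](e)<b\,u(e)^{\frac{p+1}2}. \tag{15}$$
For $a=0$, take $u=U(\cdot-e)$.

Next let $0<a\le a_*/2$. For $\delta>0$ put $f_\delta(t)=t^p+\delta t^P\in\mathcal F$. By Lemma 6, the radial solution with data $s=1$ and $b$ becomes negative when $f(t)=t^p$. By continuous dependence, the same holds for $f_\delta$ with $\delta$ small, so $B_{f_\delta}(1)<b$.

Fix such a $\delta$, and put $W=U_{f_\delta,1}$ and $V=-\Delta W$. Both are positive and nonincreasing. Therefore
$$W(r)\ge\int_r^\infty t^{1-n}\,dt\int_0^r\tau^{n-1}V(\tau)\,d\tau\ge\frac{r^2V(r)}{n(n-2)},$$
and in the same way
$$V(r)\ge\frac{\delta r^2W(r)^P}{n(n-2)}.$$
These give $W\le C(1+r)^{-(n-4)/2}$. Since $a\le a_*/2$, the function $(1+r)^aW^{p-P}$ is bounded. Hence, for some $c>0$,
$$\Delta^2W\ge\big(1+c(1+r)^a\big)W^p .$$

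As $\varepsilon\to0$, the quotient $\big((1+\varepsilon r)^a-1\big)/(1+r)^a$ tends to $0$ uniformly in $r\ge0$. So $\Delta^2W\ge(1+\varepsilon r)^aW^p$ for small $\varepsilon$. The function
$$u(x)=\varepsilon^{-4/(p-1)}W\big((x-e)/\varepsilon\big)$$
then satisfies $\Delta^2u\ge|x|^au^p$ on $\mathbb R^n$. Moreover $\mathcal R[u](e)=B_{f_\delta}(1)\,u(e)^{(p+1)/2}$, which gives (15).

Finally let $a_*/2<a\le a_*$. Take the example $u$ just constructed for the exponent $a_*-a$. By (8), its Kelvin transform satisfies $\Delta^2\hat u\ge|x|^a\hat u^p$ on $\mathbb R^n\setminus\{0\}$. Since
$$\mathcal R[u]=-\frac{n-4}{n-2}\,u^{-\frac2{n-4}}\,\Delta\big(u^{\frac{n-2}{n-4}}\big),$$
(8) also gives $\mathcal R[\hat u](x)=|x|^{-n}\mathcal R[u](x^*)$. As $e^*=e$, the function $\hat u$ satisfies (15). ∎
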